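\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Gaussian Integral on the Minimal Submodule\\
of Polynomials for a Finite Reflection Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each finite reflection group and each real parameter the polynomial
representation of the rational Cherednik algebra has a unique minimal
submodule. Cherednik asked whether this submodule is square integrable for
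the Gaussian weight, and hence unitary, when the parameter is the reciprocal
of a degree of the group. The answer was known for the classical groups and
in some exceptional cases. In this paper it is found for all finite
reflection groups and all real parameters, equal or not. Unitarity and
square integrability are equivalent. After a normalization of half-integral
parameters, they hold exactly when the polynomial representation of each
irreducible parabolic subgroup is either square integrable or reducible. In
particular Cherednik's question has a positive answer except for the degree
$n$ of $D_n$ with odd $n\geq5$, the degree $5$ of $E_6$, and the degree $10$
of $E_7$.
\end{abstract}

\noindent\emph{Key words:} Dunkl operators; rational Cherednik algebra;
unitary modules; singular polynomials; weight function

\noindent\emph{2020 Mathematics Subject Classification:} 33C52; 20F55; 16G99; 46F10

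\tableofcontents

\section{Introduction}

The Dunkl operators \cite{Dunkl1989} are commuting deformations of the
partial derivatives, attached to a finite reflection group $W$ on a
Euclidean space $V$ and to an invariant function $c$ on its roots. Together
with $W$ and the multiplication operators they generate the rational
Cherednik algebra. For small $c$ the space of polynomials is a unitary
module for this algebra, with the inner product of $L^2(V,\dd\mu)$, where
\[
\dd\mu(x):=w(x)e^{-|x|^2/2}\,\dd x,\qquad
w(x):=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{-2c_\alpha}.
\]
If $W$ is irreducible with Coxeter number $h$ and $c$ is constant, this
measure is finite only for $c<1/h$. For the \emph{singular} values of $c$,
determined by Dunkl, de Jeu and Opdam \cite{DJO}, the module of polynomials
is reducible. Its minimal submodule $\cN$ is then a proper ideal, and the
zeros of its elements may compensate for the singularities of $w$.

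Cherednik asked whether $\cN$ is contained in $L^2(V,\dd\mu)$, and in
particular whether it is unitary, when $1/c$ is one of the degrees of $W$
\cite[Question~4.13]{ES}. Etingof and Stoica \cite{ES} gave a positive
answer in type $A$ and classified the unitary modules in rank two. Feigin
and Shramov \cite{FS} proved convergence in types $B$ and $D$, apart from
$c=1/n$ for $D_n$ with $n$ odd, where Griffeth showed that the answer is
negative. They also obtained partial results for the exceptional groups and
for type $B$ with unequal parameters, and gave examples of divergence.
Griffeth \cite{G1} classified the unitary modules for the groups $G(r,1,n)$
in terms of their lowest weights. He also studied the minimal submodule for
these groups in \cite{G2}. The convergence proofs in \cite{FS} for the
classical groups use explicit generators of ideals containing $\cN$. The
question remained open in general for the exceptional groups.

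In this paper we decide both parts of the question for every $W$ and every
real $c$. There is an obvious obstruction to convergence: the weight of some
irreducible parabolic subgroup may fail to be integrable at the origin while
$c$ is not singular for that subgroup. As a one-dimensional example take
$w=|x|^{-2c}$. For $c=\frac12$ the minimal submodule consists of the
multiples of $x$, and the integrals converge. For $c=\frac34$ it consists of
all polynomials; the integrals then have finite parts, but these define an
indefinite form. The main result (Theorem~\ref{main}) is that, once
half-integral values of $c$ are normalized, this is the only obstruction,
both to convergence and to unitarity. For constant $c$ it gives a complete
list (Theorem~\ref{list}). Some entries of the list, positive and negative,
are already in \cite{ES,FS}; the proof given here does not depend on them.

We do not need to know the generators of $\cN$. The invariant form on $\cN$
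is represented by a distribution obtained by analytic continuation in the
parameter, and homogeneity shows that it has no part supported on the
mirrors wherever the integrals converge. If the integrals converge away from
the origin but not at the origin, then the form takes opposite signs in the
two lowest degrees of $\cN$. This imposes an inequality on the characters of
$W$, which we show to be impossible. Etingof \cite{E} used the analytic
continuation of $w$ to study the irreducible quotient of the polynomial
module. Dunkl \cite{Dunkl2017} combined continuation in the parameter with
the exclusion of a singular part on the mirrors to identify an orthogonality
measure on the torus. Shelley-Abrahamson \cite{SA} represented the Gaussian
forms of all standard modules by distributions.

The sections are arranged as follows.
\begin{itemize}\itemsep=0pt
\item Section~\ref{mods}: the minimal submodule, its lowest weight, and the
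Gaussian form.
\item Section~\ref{loc}: comparison with the minimal submodules of parabolic
subgroups; a criterion for convergence.
\item Section~\ref{dist}: the weight distribution; the absence of a singular
part; the equivalence of unitarity and convergence.
\item Section~\ref{signs}: the signs of the form in low degrees when the
only possible divergence is at the origin.
\item Section~\ref{suff}: the proof that a singular parameter cannot produce
such a divergence.
\item Section~\ref{param}: the classification of the parameters and the
answer to Cherednik's question.
\end{itemize}

\section{Modules of polynomials}\label{mods}

Let $V$ be a Euclidean space with orthonormal coordinates $x_1,\dots,x_n$.
Let $R\subset V$ be a reduced root system, not necessarily crystallographic,
with positive roots $R_+$, reflections $s_\alpha$ and reflection group $W$.
The rank $r$ is the dimension of the span of $R$, and $W$ is
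\emph{essential} if $r=n$. Fix a real $W$-invariant function $c$ on $R$. The
\emph{parabolic subgroups} are the stabilizers $W_b$ of points $b\in V$; the
root system of $W_b$ is $R_b:=R\cap b^\perp$. Each parabolic subgroup
carries the restriction of $c$. For the standard facts on degrees and
Coxeter numbers see \cite{Hum}. Write $\mathbb{N}_0:=\{0,1,2,\dots\}$.

Let $\cP$ be the space of complex polynomials on $V$. The Dunkl operators
are
\[
\cD_\xi f:=\partial_\xi f-\sum_{\alpha\in R_+}c_\alpha\langle\alpha,\xi\rangle
\frac{f-s_\alpha f}{\langle\alpha,x\rangle},\qquad \xi\in V,
\]
and $\cD_1,\dots,\cD_n$ correspond to the coordinate vectors. They satisfy
$v\cD_\xi=\cD_{v\xi}v$ for $v\in W$, and
\begin{gather}
\cD_ix_k-x_k\cD_i=\delta_{ik}-\sum_{\alpha\in R_+}c_\alpha
\frac{2\alpha_i\alpha_k}{|\alpha|^2}s_\alpha,\label{comm}\\
\sum_ix_i\cD_i=\sum_ix_i\partial_i-\sum_{\alpha\in R_+}c_\alpha(1-s_\alpha).
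\label{euler}
\end{gather}
A \emph{submodule} is an ideal of $\cP$ stable under $W$ and all $\cD_i$. By
\eqref{euler} submodules are graded. A polynomial is \emph{singular} if it
is annihilated by all $\cD_i$.

For an irreducible representation $\sigma$ of $W$ let $\omega(\sigma)$ be
the scalar by which $\sum_{\alpha\in R_+}c_\alpha s_\alpha$ acts. Its value
for the trivial representation is
$\omega_0:=\sum_{\alpha\in R_+}c_\alpha$.

\begin{Lemma}
There is a nonzero submodule $\cN$ contained in every nonzero submodule. Its
component $\tau$ of lowest degree is an irreducible representation of $W$,
it consists of all the singular polynomials in $\cN$, and $\cN=\cP\tau$.
\end{Lemma}

\begin{proof}
By \eqref{euler} a homogeneous singular polynomial of type $\sigma$ has
degree $\omega_0-\omega(\sigma)$. Hence the space $\mathcal{S}$ of singular
polynomials is finite-dimensional. A nonzero submodule meets $\mathcal{S}$
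in its lowest degree, and two nonzero ideals have nonzero intersection. So
if $I$ is a nonzero submodule with $\dim(I\cap\mathcal{S})$ minimal, then
$I\cap\mathcal{S}$ lies in every nonzero submodule. For any homogeneous
irreducible $\tau\subset I\cap\mathcal{S}$ the ideal $\cP\tau$ is a
submodule by \eqref{comm}, and it is therefore the smallest one. It
determines $\tau$ as its lowest component, so $\tau=I\cap\mathcal{S}$.
\end{proof}

\begin{Definition}
Let $j$ be the degree of $\tau$. The \emph{lowest weight} is
\begin{equation}\label{ell}
\ell:=j+\frac r2-\omega_0=\frac r2-\omega(\tau).
\end{equation}
The parameter $c$ is \emph{singular} for $W$ if $\cN\neq\cP$. Equivalently
$j>0$, or $\tau$ is not the trivial representation. For a parabolic subgroup
$W'$ the corresponding objects are written $\cN(W')$, $\tau(W')$, $\ell(W')$
and $\omega_0(W')$.
\end{Definition}

Suppose $W=W_1\times\dots\times W_k$ acts on
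$V=V^W\oplus V_1\oplus\dots\oplus V_k$. The tensor product of the
polynomials on $V^W$ with the minimal submodules of the factors is a
submodule. Its singular polynomials form the irreducible representation
$\tau(W_1)\otimes\dots\otimes\tau(W_k)$, which generates it, so it equals
$\cN$. In particular $\tau$, $j$ and $\ell$ do not change when $V$ is
replaced by the span of $R$.

We use the following result of \cite{DJO}.

\begin{Theorem}\label{djo}
Suppose $W$ is irreducible and $c$ is constant. Then $c$ is singular if and
only if $c=m/d$, where $d$ is a degree of $W$ and $m$ is a positive integer
not divisible by $d$.
\end{Theorem}

\subsection{The Gaussian form}

Up to a real factor there is a unique nonzero $W$-invariant Hermitian form
on $\cN$ for which $x_i$ is adjoint to $\cD_i$, the contravariant form. The
module $\cN$ is \emph{unitary} if this form is definite. There is also, up
to a real factor, a unique nonzero $W$-invariant Hermitian form $\gamma$ on
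$\cN$ with
\begin{equation}\label{gauss}
\gamma(\cD_if,g)+\gamma(f,\cD_ig)=\gamma(x_if,g),\qquad 1\leq i\leq n.
\end{equation}
It is called the Gaussian form, and $\cN$ is unitary if and only if $\gamma$
is definite. See \cite[Sections~2.3 and~4.4]{ES} for these facts.

\section{Local behavior near the mirrors}\label{loc}

For $b\in V$ let $\cP_b$ be the ring of rational functions regular at $b$.
The next lemma is the form of the restriction theory of Bezrukavnikov and
Etingof \cite{BE} which we need. It has a short direct proof.

\begin{Lemma}\label{local}
For each $b\in V$ we have $\cN\cP_b=\cN(W_b)\cP_b$.
\end{Lemma}

\begin{proof}
Let $\cD^b_\xi$ be the Dunkl operators of $W_b$. Then
\begin{equation}\label{Db}
\cD_\xi g=\cD^b_\xi g-\sum_{\alpha\in R_+\setminus R_b}c_\alpha
\langle\alpha,\xi\rangle\frac{g-s_\alpha g}{\langle\alpha,x\rangle},
\end{equation}
and the denominators are invertible in $\cP_b$. Each element of $\cP_b$ can
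be written $g/u$ with $u$ a $W_b$-invariant polynomial and $u(b)\neq0$, and
then $\cD^b_\xi(g/u)=(\cD^b_\xi g)/u-g\,\partial_\xi u/u^2$. It follows that
$\cN(W_b)\cP_b$ is stable under $\cD^b_\xi$. By \eqref{Db} so is
$\cN\cP_b$. Thus $\cP\cap\cN\cP_b$ is a nonzero submodule for $W_b$, and it
contains $\cN(W_b)$.

For the other inclusion let
$J:=\{f\in\cP\colon vf\in\cN(W_b)\cP_b\text{ for all }v\in W\}$. This is a
$W$-stable ideal. It is nonzero, since it contains $\prod_{v\in W}vg$ for
$g\in\cN(W_b)$. By \eqref{Db} and the relation $v\cD_\xi=\cD_{v\xi}v$ it is
stable under $\cD_\xi$. Hence $\cN\subset J$.
\end{proof}

\begin{Corollary}\label{res}
Let $W'$ be a parabolic subgroup. Then $\tau(W')$ is a constituent of the
restriction of $\tau$ to $W'$. If $c$ is singular for $W'$ then every
element of $\cN$ vanishes on $V^{W'}$.
\end{Corollary}

\begin{proof}
Let $W'=W_b$. The polynomials in $\tau(W')$ are invariant under translation
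by $b$. So the quotient of $\cN(W')\cP_b$ by its product with the maximal
ideal of $\cP_b$ is isomorphic to $\tau(W')$. By Lemma~\ref{local}, $\tau$
maps onto this quotient. If $c$ is singular for $W'$ then $\cN(W')$, and
hence $\cN$, vanishes at $b$. Such points $b$ are dense in $V^{W'}$.
\end{proof}

Choose a basis $\{f_a\}$ of $\tau$ and set $\Phi:=w\sum_a|f_a|^2$. This
function is homogeneous of degree $2\ell-r$ and is invariant under
translations by $V^W$. Consequently the following are equivalent: $\Phi$ is
integrable near one point of $V^W$; $\Phi$ is locally integrable;
$\cN\subset L^2(V,\dd\mu)$.

\begin{Definition}
The group $W$, with the parameter $c$, is \emph{admissible} if
$\cN\subset L^2(V,\dd\mu)$.
\end{Definition}

By Lemma~\ref{local} the ratio of $\Phi$ to the corresponding function for
$W_b$ lies between two positive constants near $b$. Thus
\begin{equation}\label{near}
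\Phi\text{ is integrable near }b\quad\Longleftrightarrow\quad
W_b\text{ is admissible}.
\end{equation}
This leads to a criterion in terms of orders of vanishing; compare
\cite[Section~3]{FS}.

\begin{Proposition}\label{crit}
The group $W$ is admissible if and only if $\ell(W')>0$ for every
irreducible parabolic subgroup $W'$, including $W$ itself if it is
irreducible.
\end{Proposition}

\begin{proof}
Argue by induction on the rank. By the product decomposition of $\tau$ and
Fubini's theorem we may assume that $W$ is irreducible and essential. In
polar coordinates $\Phi$ is locally integrable if and only if it is
integrable near each $b\neq0$ and $\int_0^1\rho^{2\ell-1}\dd\rho<\infty$.
Now use \eqref{near}.
\end{proof}

\section{The weight distribution}\label{dist}

Let $w_t$ and $\cD^t_\xi$ denote the weight and the Dunkl operators for the
parameter $c_\alpha-t$, $t\in\mathbb{C}$. When $\operatorname{Re}t$ is
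large, $w_t$ is a continuously differentiable function. By resolution of
singularities \cite{At} it extends to a meromorphic function of $t$ with
values in distributions on $V$. The usual integration by parts for Dunkl
operators \cite{DX} gives
\begin{equation}\label{parts}
\big\langle w_t,(\cD^t_\xi F)\varphi+F\,\cD^t_\xi\varphi\big\rangle=0,
\qquad F\in\cP,\quad\varphi\in C_c^\infty(V),
\end{equation}
for large $\operatorname{Re}t$, and hence for all $t$ by continuation. In
general $w_t$ has a pole at $t=0$.

\begin{Definition}
A \emph{lift} of $f\in\cP$ is a polynomial $F\in\cP[t]$ such that
$F|_{t=0}=f$ and $Fw_t$ is holomorphic at $t=0$.
\end{Definition}

\begin{Lemma}
Every $f\in\cN$ has a lift, which can be taken homogeneous in $x$ if $f$ is
homogeneous. If $F$ is a lift of $f$ then $\cD^t_\xi F$ is a lift of
$\cD_\xi f$.
\end{Lemma}

\begin{proof}
The set $\Lambda$ of $F\in\cP[t]$ with $Fw_t$ holomorphic at $0$ is a
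$W$-stable ideal. By \eqref{parts} it is stable under $\cD^t_\xi$, and so it
is graded by \eqref{euler}. It contains
$\prod_{\alpha\in R_+}\langle\alpha,x\rangle^{2m}$ for large $m$. Hence its
image at $t=0$ is a nonzero submodule, which contains $\cN$.
\end{proof}

For $f,g\in\cN$ with lifts $F,G$ define
\[
K(f,g):=\lim_{t\to0}FGw_t=f\lim_{t\to0}Gw_t=g\lim_{t\to0}Fw_t.
\]
The last two expressions show that $K(f,g)$ does not depend on the lifts.
The map $K$ is symmetric, $\cP$-bilinear and $W$-equivariant, and it
commutes with complex conjugation. Off the mirrors $K(f,g)=fgw$. If $f$ and
$g$ are homogeneous then $K(f,g)$ is homogeneous of degree
$\deg f+\deg g-2\omega_0$. In particular each $K(f,g)$ is tempered
\cite[Theorem~7.1.18]{Ho}.

Replace $\varphi$ by $G\varphi$ in \eqref{parts}, where $\varphi$ is
$W$-invariant, and let $t\to0$. The result is
\[
\big\langle K(\cD_\xi f,g)+K(f,\cD_\xi g),\varphi\big\rangle
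=-\big\langle K(f,g),\partial_\xi\varphi\big\rangle .
\]
By continuity this holds for $\varphi=e^{-|x|^2/2}$. Therefore
\begin{equation}\label{gamma}
\gamma(f,g):=\big\langle K(f,\overline g),e^{-|x|^2/2}\big\rangle
\end{equation}
is a $W$-invariant Hermitian form satisfying \eqref{gauss}. If $f\neq0$ is
divisible by a high power of $\prod\langle\alpha,x\rangle$ then $f$ is its
own lift and $\gamma(f,f)=\int|f|^2\dd\mu>0$. So \eqref{gamma} is the
Gaussian form, and $\cN$ is unitary if and only if it is positive definite.

\subsection{Absence of a singular part}

Fix $b\in V$. Let $K_b$ be the map defined as above for $W_b$, let
$\{g_a\}$ be a basis of $\tau(W_b)$, and set
$u:=\prod_{\alpha\in R_+\setminus R_b}|\langle\alpha,x\rangle|^{-2c_\alpha}$.
By Lemma~\ref{local} any $f,g\in\cN$ can be written $f=\sum p_ag_a$ and
$g=\sum q_ag_a$ with $p_a,q_a\in\cP_b$.

\begin{Lemma}\label{Kloc}
In a neighborhood of $b$ we have
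$K(f,g)=u\sum_{a,a'}p_aq_{a'}K_b(g_a,g_{a'})$.
\end{Lemma}

\begin{proof}
Let $F$ be a lift of $f$ for $W$, let $G_a$ be a lift of $g_a$ for $W_b$,
and put $\widetilde G:=\sum q_aG_a$. Near $b$ the distribution $w_t$ is the
product of the corresponding distribution $w_{b,t}$ for $W_b$ and a smooth
function, which is entire in $t$ and equals $u$ at $t=0$. Hence both $Fw_t$
and $\widetilde Gw_t$ are holomorphic at $t=0$ near $b$. The limit of
$F\widetilde Gw_t$ is therefore equal to $g\lim Fw_t=K(f,g)$, and also to
$fu\sum_{a'}q_{a'}\lim G_{a'}w_{b,t}$. The second expression is the stated
sum.
\end{proof}

\begin{Proposition}\label{nosing}
If $W$ is admissible then $K(f,g)$ is the locally integrable function $fgw$
for all $f,g\in\cN$. If $W$ is essential and its proper parabolic subgroups
are admissible then this holds on $V\setminus\{0\}$.
\end{Proposition}

\begin{proof}
Use induction on the rank, the case of rank zero being trivial. The second
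statement follows from Lemma~\ref{Kloc} and the first statement for the
groups $W_b$, $b\neq0$. For the first statement we may assume $f,g\in\tau$,
by bilinearity. These polynomials and $w_t$ do not depend on the coordinates
of $V^W$, so we may also assume that $W$ is essential. By the second
statement $K(f,g)-fgw$ is supported at the origin. It is homogeneous of
degree $2\ell-n$, and $\ell>0$ because $\Phi$ is locally integrable. The
derivatives of the delta function have degree at most $-n$, so the
difference is zero.
\end{proof}

One half of the next theorem is Cherednik's observation
\cite[Proposition~4.12]{ES}.

\begin{Theorem}\label{equiv}
The module $\cN$ is unitary if and only if $W$ is admissible.
\end{Theorem}

\begin{proof}
If $W$ is admissible then $\gamma(f,f)=\int|f|^2\dd\mu$ by
Proposition~\ref{nosing}.

Conversely suppose that $\gamma$ is positive definite and let $f\in\cN$. For
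$\phi=pe^{-|x|^2/4}$ with $p\in\cP$ we have
\[
\big\langle K(f,\overline f),|\phi|^2\big\rangle=\gamma(pf,pf)\geq0 .
\]
These functions $\phi$ are dense in the Schwartz space, so the inequality
holds for all Schwartz functions. Take
$\phi=(\psi+\varepsilon e^{-|x|^2})^{1/2}$ with $0\leq\psi\in C_c^\infty(V)$
and let $\varepsilon\to0_+$. It follows that $K(f,\overline f)$ is a
positive distribution, hence a locally finite measure. Off the mirrors it
equals $|f|^2w\,\dd x$, so $|f|^2w$ is locally integrable.
\end{proof}

\section{Signs in the two lowest degrees}\label{signs}

Consider the self-adjoint operator
\[
A:=\sum_{\alpha\in R_+}c_\alpha(1-s_\alpha)\otimes s_\alpha
\quad\text{on }V\otimes\tau .
\]
On a constituent $\sigma$ of $V\otimes\tau$ it acts by the scalar
$\omega(\tau)-\omega(\sigma)$. For a unitary module its eigenvalues are at
most $1$ \cite[Section~3.1]{ES}. We show that the inequality is reversed
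when the integrals diverge at the origin only. The Pochhammer symbol is
$(a)_k:=a(a+1)\cdots(a+k-1)$.

\begin{Proposition}\label{sign}
Suppose $W$ is essential and its proper parabolic subgroups are admissible.
Then $-\ell\notin\mathbb{N}_0$, and
\[
\ell\,\big(1-\omega(\tau)+\omega(\sigma)\big)\geq0
\]
for every constituent $\sigma$ of $V\otimes\tau$.
\end{Proposition}

\begin{proof}
Let $f\in\cN$ be nonzero and homogeneous of degree $j+m$. Then
$K(f,\overline f)$ is homogeneous of degree $2(\ell+m)-n$, so its value on
$e^{-s|x|^2/2}$ is $s^{-\ell-m}\gamma(f,f)$ for $s>0$. Differentiate $k$
times at $s=1$:
\[
\big\langle |x|^{2k}K(f,\overline f),e^{-|x|^2/2}\big\rangle
=2^k(\ell+m)_k\,\gamma(f,f).
\]
For large $k$ the function $|x|^{2k}|f|^2w$ is locally integrable. It agrees
with $|x|^{2k}K(f,\overline f)$ on $V\setminus\{0\}$ by
Proposition~\ref{nosing}, and then everywhere by homogeneity. Thus
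\[
(\ell+m)_k\,\gamma(f,f)>0\qquad\text{for all large }k.
\]
The case $m=0$ shows that $-\ell\notin\mathbb{N}_0$ and that
$\epsilon\gamma$ is positive definite on $\tau$, for one sign
$\epsilon=\pm1$. Since $(\ell)_{k+1}=\ell(\ell+1)_k$, the case $m=1$ shows
that $\epsilon\ell\gamma$ is positive definite in degree $j+1$.

Give $V\otimes\tau$ the inner product $(\cdot,\cdot)$ coming from that of
$V$ and from $\epsilon\gamma$. For $y=\sum e_i\otimes f_i\in V\otimes\tau$
put $f:=\sum x_if_i$. The $f_i$ are singular, so by \eqref{comm} the
polynomial $\cD_if$ is the $i$th component of $(1-A)y$. By \eqref{gauss}
\[
\epsilon\gamma(f,f)=\epsilon\sum_i\gamma(f_i,\cD_if)=\big(y,(1-A)y\big).
\]
Hence $\ell\,(y,(1-A)y)\geq0$. Take $y$ in a constituent of type $\sigma$.
\end{proof}

\section{Sufficient condition for integrability}\label{suff}

The purpose of this section is to prove the inductive step of the
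classification.

\begin{Theorem}\label{step}
Suppose $W$ is irreducible, $c_\alpha<\frac12$ for all $\alpha$, and the
proper parabolic subgroups of $W$ are admissible. If $c$ is singular for $W$
then $\ell>0$, and so $W$ is admissible.
\end{Theorem}

We may assume that $W$ is essential. In rank one the hypotheses cannot hold,
by Theorem~\ref{djo}. Suppose $n\geq2$ and, by way of contradiction, that
$\ell\leq0$. From \eqref{ell}, the inequality $j>0$ and
Proposition~\ref{sign} we obtain
\begin{gather}
\ell\notin\mathbb{Z},\qquad \omega_0>\omega(\tau)>\frac n2,\label{F1}\\
\omega(\sigma)\leq\omega(\tau)-1\quad\text{for every constituent }
\sigma\text{ of }V\otimes\tau.\label{F2}
\end{gather}
The parameter is not singular for any subgroup $\{1,s_\alpha\}$. So by
Corollary~\ref{res}
\begin{equation}\label{F3}
\text{no reflection of a parabolic subgroup }W'\text{ acts as }-1
\text{ on }\tau(W').
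\end{equation}
Finally let $W'$ be an admissible irreducible group of rank $r'$ with
Coxeter number $h'$, on whose roots $c$ is constant. If $c$ is not singular
then $\ell(W')=\frac{r'}2(1-h'c)$. Therefore
\begin{equation}\label{F4}
c\geq1/h'\quad\Longrightarrow\quad c\text{ is singular for }W'.
\end{equation}
We now go through the types. For the representations used below see
\cite{GP}.

\subsection{The infinite families}

\emph{Dihedral groups.} By \eqref{F3}, $\tau$ is not one-dimensional.
Reflections have trace zero in the two-dimensional irreducible
representations, so $\omega(\tau)=0$. This contradicts \eqref{F1}.

\medskip\noindent
\emph{Type $A$.} Here $c>0$ by \eqref{F1}, and $\tau$ corresponds to a
partition $\lambda$ with at least two rows. We have
$\omega(\lambda)=c\operatorname{ct}(\lambda)$, where
$\operatorname{ct}(\lambda)$ is the sum of the contents (column minus row)
of the boxes. Every other partition obtained by moving one box occurs in
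$V\otimes\lambda$. By the \emph{last box} we mean the box at the end of the
last row. Moving it to the first row increases $\operatorname{ct}$, contrary
to \eqref{F2}.

\medskip\noindent
\emph{Type $B$.} Let $c_1$ be the parameter of the roots $e_i$ and $c_2$
that of the roots $e_i\pm e_k$. From $\omega_0=nc_1+n(n-1)c_2>n/2$ and
$c_1<\frac12$ we get $c_2>0$. The irreducible representations correspond to
pairs of partitions of total size $n$, with $((n),\varnothing)$ trivial, and
\[
\omega(\lambda,\nu)=c_1(|\lambda|-|\nu|)
+2c_2\big(\operatorname{ct}(\lambda)+\operatorname{ct}(\nu)\big).
\]
The constituents of $V\otimes(\lambda,\nu)$ are obtained by moving one box
from either partition to the other.

Let $\tau=(\lambda,\nu)$. By \eqref{F3}, $\lambda\neq\varnothing$. Suppose
also $\nu\neq\varnothing$, and let $a\leq\lambda_1-1$ and $a'\leq\nu_1-1$ be
the contents of the last boxes of $\lambda$ and $\nu$. Move the last box of
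either partition to the first row of the other. The two resulting changes of
$\omega$ have the sum $2c_2(\nu_1-a+\lambda_1-a')>0$, contrary to
\eqref{F2}.

Thus $\tau=(\lambda,\varnothing)$, where $\lambda$ has $k\geq2$ rows, and
the sign changes act trivially on $\tau$. Move the last box, of content
$a=\lambda_k-k$, to the empty partition. Then \eqref{F2} gives
\begin{equation}\label{Bineq}
c_1+ac_2\geq\tfrac12 .
\end{equation}
In particular $a\geq1$, and $a+1<n$.

The restriction of $\tau$ to the parabolic subgroup $\mathcal{S}_n$ is the
irreducible representation $\lambda$, so $\tau(\mathcal{S}_n)=\lambda$. This
subgroup is admissible, so $\ell(\mathcal{S}_n)>0$. Apply
Proposition~\ref{sign} to it, moving the last box to a new row. We find
$c_2(a+k)\leq1$, and hence $c_2<1/(a+1)$. By Theorem~\ref{djo} the
representation $\tau(\mathcal{S}_{a+1})$ is trivial.

Now consider the proper parabolic subgroup $B_{a+1}$. By
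Corollary~\ref{res} the sign changes act trivially on $\tau(B_{a+1})$, so
its restriction to $\mathcal{S}_{a+1}$ is irreducible and equals
$\tau(\mathcal{S}_{a+1})$. Thus $\tau(B_{a+1})$ is trivial, and by
\eqref{Bineq}
\[
\ell(B_{a+1})=(a+1)\big(\tfrac12-c_1-ac_2\big)\leq0 .
\]
This contradicts the admissibility of $B_{a+1}$.

\medskip\noindent
\emph{Type $D$.} The weight and the Dunkl operators are those of $B_n$ with
$c_1=0$. The group $B_n$ permutes the submodules for $D_n$ and so preserves
the minimal one. Hence $\cN$, $\ell$ and $\Phi$ are the same for the two
groups. By \eqref{near} the proper parabolic subgroups of $B_n$ are
admissible, and the previous case applies.

\subsection[The groups $F_4$, $H_3$ and $H_4$]{The groups
$\boldsymbol{F_4}$, $\boldsymbol{H_3}$ and $\boldsymbol{H_4}$}

\emph{Type $F_4$.} Let $s_1,\dots,s_4$ be the simple reflections, with
parameter $c_1$ for $s_1,s_2$ and $c_2$ for $s_3,s_4$. The group maps onto
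$\langle s_1,s_2\rangle\times\langle s_3,s_4\rangle
\cong\mathcal{S}_3\times\mathcal{S}_3$. Its $25$ irreducible representations
are the following:
\begin{enumerate}\itemsep=0pt
\item[1)] the nine representations $\eta$ of this quotient;
\item[2)] the nine products $V\otimes\eta$;
\item[3)] the four products $U\otimes\eta$ with $\dim\eta=1$, where $U$ is
the space of traceless quadratic forms on $V$;
\item[4)] three representations, of dimensions $6$, $6$, $12$, in which all
reflections have trace zero.
\end{enumerate}
Case (4) is excluded by \eqref{F1}. A reflection has trace $2$ on $V$ and
$3$ on $U$, so $\omega(V\otimes\eta)=\frac12\omega(\eta)$ and
$\omega(U\otimes\eta)=\frac13\omega(\eta)$. In case (2) the constituent
$\eta$ of $V\otimes\tau$ has $\omega=2\omega(\tau)$. In case (3) the
constituent $V\otimes\eta$ has $\omega=\frac32\omega(\tau)$. Since
$\omega(\tau)>0$, both contradict \eqref{F2}.

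So $\tau$ is a product of two irreducible representations of
$\mathcal{S}_3$. By \eqref{F3} neither is the sign representation. By
\eqref{F1} they are not both trivial and not both two-dimensional. By
symmetry we may assume that $s_1,s_2$ act trivially and that
$\langle s_3,s_4\rangle$ acts by its two-dimensional representation. Then
$\omega(\tau)=12c_1$, so $c_1>\frac16$. By Corollary~\ref{res} the parameter
$c_2$ is singular for $\langle s_3,s_4\rangle$, so $c_2=\frac13$. For
$B_2=\langle s_2,s_3\rangle$ the representation $\tau(B_2)$ is
one-dimensional, because $s_2$ acts trivially, and so it is trivial by
\eqref{F3}. Hence $\ell(B_2)=1-2c_1-2c_2<0$, a contradiction.

\medskip\noindent
\emph{Type $H_3$.} Apply \eqref{F4} to the parabolic subgroups $A_2$ and
$I_2(5)$. The first gives $c\leq\frac13$, and the second then gives
$c\leq\frac15$. Hence $j=15c-\omega(\tau)<\frac32$, so $j=1$ and $\tau=V$.
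The trivial representation occurs in $V\otimes\tau$, and \eqref{F2}
contradicts \eqref{F1}.

\medskip\noindent
\emph{Type $H_4$.} The degrees are $2,12,20,30$, so $60c\in\mathbb{Z}$ by
Theorem~\ref{djo}. Then $\ell=j+2-60c$ is an integer, contrary to
\eqref{F1}.

\subsection[The groups $E_6$, $E_7$ and $E_8$]{The groups
$\boldsymbol{E_6}$, $\boldsymbol{E_7}$ and $\boldsymbol{E_8}$}

Normalize $|\alpha|^2=2$. Recall that $|R_+|=nh/2$ and
$\sum_{\beta\in R}\langle\beta,x\rangle^2=2h|x|^2$. It follows that in any
irreducible simply laced system a root $\alpha$ is non-orthogonal to exactly
$4h-8$ roots other than $\pm\alpha$.

By \eqref{F1}, $c>0$. Put $d:=1/c$ and
$X:=dA=\sum_{\alpha\in R_+}(1-s_\alpha)\otimes s_\alpha$. The eigenvalues of
$X$ are at least $d$ by \eqref{F2}. They are at most $h$, because
$X\leq\sum(1-s_\alpha)\otimes1=h$. Therefore
\begin{equation}\label{moment}
\tr\big((X-d)(h-X)\big)\geq0 .
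\end{equation}
Let $\chi$ be the character of $\tau$ divided by $\dim\tau$, and let
$\theta<1$ be its value on reflections. If
$\langle\alpha,\beta\rangle=\pm1$ then $s_\alpha,s_\beta$ generate a copy of
$\mathcal{S}_3$. Its sign representation has nonnegative multiplicity in
$\tau$, that is, $1-3\theta+2\chi(s_\alpha s_\beta)\geq0$. The trace of
$(1-s_\alpha)(1-s_\beta)$ on $V$ is $\langle\alpha,\beta\rangle^2$. Thus
\[
\frac{\tr X}{n\dim\tau}=h\theta,\qquad
\frac{\tr X^2}{n\dim\tau}
=\frac1n\sum_{\alpha,\beta\in R_+}\langle\alpha,\beta\rangle^2
\chi(s_\alpha s_\beta)\geq\frac h2\big(4+(h-2)(3\theta-1)\big).
\]
Substitution in \eqref{moment} gives
\[
0\leq(d+h)h\theta-dh-\frac h2\big(4+(h-2)(3\theta-1)\big)
=h(1-\theta)\Big(\frac h2-3-d\Big).
\]
Hence $c\geq\frac13,\frac16,\frac1{12}$ for $E_6,E_7,E_8$ respectively.

Now use \eqref{F4} and Theorem~\ref{djo}. If $c\geq\frac16$ then the
subgroup $D_4$ forces $c\in\{\frac16,\frac14,\frac13\}$. If $W=E_8$ and
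$\frac1{12}\leq c<\frac16$ then the subgroup $E_6$ forces
$c\in\{\frac1{12},\frac19,\frac18\}$, and the subgroup $D_6$ excludes
$\frac19$. For the values which remain, $\ell=j+\frac n2(1-hc)$ is an
integer, contrary to \eqref{F1}, except in two cases:
\begin{equation}\label{E7}
W=E_7,\quad c=\tfrac13,\quad\ell=j-\tfrac{35}2;\qquad\qquad
W=E_7,\quad c=\tfrac14,\quad\ell=j-\tfrac{49}4 .
\end{equation}
These are settled by counting. A \emph{flat} is the fixed space of a
parabolic subgroup, and its type is the type of that subgroup.

\begin{Lemma}\label{count}
Let $W=E_7$ and $0\neq f\in\cP$. If $f$ vanishes on all flats of type $A_2$
then $\deg f\geq20$. If $f$ vanishes on all flats of type $A_3$ then
$\deg f\geq15$.
\end{Lemma}

\begin{proof}
A root $\alpha$ is non-orthogonal to $64$ roots other than $\pm\alpha$. The
$60$ roots orthogonal to it form a system of type $D_6$. So a mirror
contains $16$ flats of type $A_2$ and $30$ of type $2A_1$.

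Let $\alpha,\beta$ be orthogonal roots, let $Y=\alpha^\perp\cap\beta^\perp$,
and consider the roots other than $\pm\alpha,\pm\beta$. Counting in
$\beta^\perp\cap R\cong D_6$ shows that $32$ of them are orthogonal to
$\beta$ but not to $\alpha$. Likewise $32$ are orthogonal to $\alpha$ but
not to $\beta$, and so $32$ are orthogonal to neither. A root of the first
or second kind cuts out in $Y$ a flat of type $A_2+A_1$, and each such flat
arises from $4$ roots. A root of the third kind cuts out a flat of type
$A_3$, which arises from $8$ roots. Thus $Y$ contains $8+8+4=20$ distinct
hyperplanes, each lying in a flat of type $A_2$.

Suppose $f$ vanishes on the flats of type $A_2$. If $f|_Y\neq0$ for some
such $Y$ then $\deg f\geq20$. Otherwise $f$ vanishes on $46$ hyperplanes of
each mirror. Then either $\deg f\geq46$ or $f$ vanishes on all $63$ mirrors.
This proves the first statement.

For the second statement project the roots to the plane of a subsystem
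$A_2$. The squared lengths of the projections add up to $4h=72$, and the six
roots of the subsystem contribute $12$. Any other root has inner products
$0,\pm1$ with these six, so its projection is zero or has squared length
$\frac23$. Thus $90$ other roots have nonzero projection. Each generates
with the subsystem a system $A_3$, which contains six of them. So a flat of
type $A_2$ contains $15$ hyperplanes which are flats of type $A_3$. If $f$
is nonzero on some flat of type $A_2$ then $\deg f\geq15$, and otherwise the
first statement applies.
\end{proof}

The value $\frac13$ is singular for $A_2$, and $\frac14$ is singular for
$A_3$. By Corollary~\ref{res} and Lemma~\ref{count} we have $j\geq20$ and
$j\geq15$ in the two cases of \eqref{E7}. In both cases $\ell>0$. This
completes the proof of Theorem~\ref{step}.

\section{The unitary parameters}\label{param}

It remains to deal with half-integral values. Let $C$ be the set of positive
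roots with $c_\alpha\in\frac12+\mathbb{N}_0$. Define
\[
c^\flat_\alpha:=
\begin{cases}-c_\alpha,&c_\alpha\in\frac12+\mathbb{N}_0,\\
c_\alpha,&\text{otherwise},\end{cases}
\qquad
\delta:=\prod_{\alpha\in C}\langle\alpha,x\rangle^{2c_\alpha},
\]
and use the mark $\flat$ for objects attached to $c^\flat$. For
$\alpha\in R_+$ we have $s_\alpha\delta=-\delta$ if $\alpha\in C$, and
$s_\alpha\delta=\delta$ otherwise. The definition of the Dunkl operators
then gives $\cD_\xi(\delta f)=\delta\,\cD^\flat_\xi f$. Hence
$\cN=\delta\cN^\flat$. Since $\delta^2w=w^\flat$, the group $W$ is
admissible for $c$ if and only if it is admissible for $c^\flat$.

\begin{Theorem}\label{main}
Let $W$ be a finite reflection group and $c$ a real invariant function on
its roots. The following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[{\rm(1)}] the minimal submodule $\cN$ is unitary;
\item[{\rm(2)}] $\cN\subset L^2(V,\dd\mu)$;
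\item[{\rm(3)}] for each irreducible parabolic subgroup $W'$, with positive
roots $R'_+$ and rank $r'$, either
$2\sum_{\alpha\in R'_+}c^\flat_\alpha<r'$ or $c^\flat$ is singular for $W'$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The equivalence of (1) and (2) is Theorem~\ref{equiv}. For the rest we may
assume $c=c^\flat$. If $c$ is not singular for $W'$ then
$\ell(W')=r'/2-\omega_0(W')$. So (2) implies (3) by
Proposition~\ref{crit}.

Assume (3). No value of $c$ lies in $\frac12+\mathbb{N}_0$, so $c$ is not
singular for any subgroup of rank one, and (3) gives $c_\alpha<\frac12$ for
all $\alpha$. We show by induction on the rank that $\ell(W')>0$ for every
irreducible parabolic subgroup $W'$. If $c$ is not singular for $W'$ this is
the inequality in (3). If $c$ is singular then the proper parabolic
subgroups of $W'$ are admissible, by the inductive hypothesis and
Proposition~\ref{crit}, and Theorem~\ref{step} applies. Now (2) follows from
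Proposition~\ref{crit}.
\end{proof}

The singular parameters are listed in \cite{DJO} also when $c$ takes two
values, so condition (3) is explicit in all cases. For constant $c$ it can
be solved as follows.

\begin{Theorem}\label{list}
Let $W$ be irreducible with Coxeter number $h$, and let $c$ be constant.
Then $\cN$ is unitary, equivalently square integrable, exactly in these
cases:
\begin{enumerate}\itemsep=0pt
\item[{\rm(1)}] $c\leq1/h$ or $c\in\frac12+\mathbb{N}_0$;
\item[{\rm(2)}] $W$ is dihedral and $c=m/h$ with $m\in\mathbb{Z}$,
$1<m<h/2$;
\item[{\rm(3)}] $c=1/d$, where $d$ is an integer from the following table
and $3\leq d<h$.
\end{enumerate}
\[
\begin{array}{c|l|l}
W&\text{degrees}&d\\\hline
A_n&2,3,\dots,n+1&\text{any}\\
B_n&2,4,\dots,2n&\text{even}\\
D_n\ (n\geq4)&2,4,\dots,2n-2,\ n&3\text{ or even}\\
E_6&2,5,6,8,9,12&3,4,6,8,9\\
E_7&2,6,8,10,12,14,18&3,4,6,8,12,14\\
E_8&2,8,12,14,18,20,24,30&3,4,6,8,12,14,18,20,24\\
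F_4&2,6,8,12&4,6,8\\
H_3&2,6,10&5,6\\
H_4&2,12,20,30&5,6,10,12,15,20
\end{array}
\]
\end{Theorem}

\begin{proof}
For $c\geq\frac12$ the subgroups of rank one show that $c$ must be a
half-integer, and then $c^\flat<0$ satisfies condition (3) of
Theorem~\ref{main}. For $c<\frac12$ that condition says:
\[
c\text{ is singular for each irreducible parabolic subgroup with Coxeter
number }h'\geq1/c.\tag{$*$}
\]
This holds for $c\leq1/h$. Suppose $1/h<c<\frac12$. For dihedral groups
Theorem~\ref{djo} gives case (2). For the other groups use the chains of
parabolic subgroups
\begin{gather*}
A_1\subset A_2\subset A_3\subset\cdots,\qquad
A_1\subset B_2\subset B_3\subset\cdots,\qquad
A_1\subset D_4\subset D_5\subset\cdots,\\
A_1\subset D_4\subset D_5\subset E_6\subset E_7\subset E_8,\qquad
A_1\subset B_2\subset B_3\subset F_4,\qquad
A_1\subset I_2(5)\subset H_3\subset H_4 .
\end{gather*}
In the chain leading to $W$ there are consecutive groups with Coxeter
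numbers $h'<h''$ such that $1/h''\leq c<1/h'$. By $(*)$, $c$ is singular for
the larger one. By Theorem~\ref{djo} either $c=1/h''$, or the larger group
and $c$ are among
\begin{gather*}
D_4\colon\tfrac14,\tfrac13;\qquad E_6\colon\tfrac19;\qquad
E_7\colon\tfrac1{14};\qquad E_8\colon\tfrac1{24},\tfrac1{20};\\
F_4\colon\tfrac18;\qquad I_2(5)\colon\tfrac25;\qquad
H_3\colon\tfrac16;\qquad H_4\colon\tfrac1{20},\tfrac1{15},\tfrac1{12}.
\end{gather*}
The subgroup $D_6$ excludes $\frac19$ for $E_7$ and $E_8$. The subgroup
$A_2$ excludes $\frac25$ for $H_3$ and $H_4$. What remains is the table.

Conversely, for $c=1/d$ condition $(*)$ says that $d$ divides a degree of
each irreducible parabolic subgroup with $h'\geq d$. Subgroups of type $A$
impose no condition. Those of types $B$ and $D$ allow every even $d$, and
those of type $D$ also allow $d=3$. The entry $9$ for $E_6$ exceeds the
Coxeter numbers of $D_4$ and $D_5$. For $I_2(5)$ and the exceptional
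subgroups the condition is read from the list of degrees.
\end{proof}

Comparison of the two columns of the table answers the original question.

\begin{Corollary}
Let $W$ be irreducible and $c=1/d$, where $d$ is a degree of $W$. Then $\cN$
is square integrable and unitary, except in the cases
\[
(W,d)=(D_n,n)\ \text{with }n\geq5\text{ odd},\qquad(E_6,5),\qquad(E_7,10).
\]
In these cases $\cN$ is neither square integrable nor unitary.
\end{Corollary}

In the three exceptional cases the obstruction comes from the parabolic
subgroups $D_{n-1}$, $D_4$ and $E_6$ respectively. The table also contains
values which are not reciprocals of degrees, such as $\frac13$ for $E_7$ and
$\frac1{15}$ for $H_4$. The argument shows that $\cN$ vanishes to a high
enough order on every flat, but it does not identify the representation
$\tau$. It would be interesting to have a uniform description of $\tau$ for
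the parameters of Theorem~\ref{main}, and a proof of Theorem~\ref{step}
which does not use the classification of reflection groups.

\end{document}
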